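\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\brac}[1]{\left( #1\right)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\begin{document}

\title[Unit fractions and shifted primes]{A short proof of Bloom's theorem on unit fractions and shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloom proved that every set of primes $p\equiv h\pmod q$ of positive upper relative logarithmic density, where $h\neq 0$, has a finite subset over which the fractions $1/(p-h)$ sum to $1/q$. We give a short self-contained proof. The only results we quote are Mertens' estimates and Brun's upper bound sieve.
\end{abstract}

\maketitle

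Which rational numbers are sums of distinct unit fractions with denominators in a prescribed set? This question goes back at least to Graham \cite{Gr}, and the survey \cite{BlEl} describes many results around it. Sun \cite[Conjecture 4.1]{Su} predicted that the denominators $p-1$, with $p$ prime, are enough to represent every positive rational. Bloom \cite{BlSh} confirmed this by proving the following density theorem.

\begin{theorem}[Bloom]\label{th-main}
Let $h\neq 0$ and $q\geq 1$ be coprime integers, and let $A$ be a set of primes, all congruent to $h$ modulo $q$, with
\[\limsup_{x\to\infty}\frac{1}{\log\log x}\sum_{p\in A\cap[1,x]}\frac{1}{p}>0.\]
Then $\sum_{p\in S}\frac{1}{p-h}=\frac{1}{q}$ for some finite $S\subset A$.
\end{theorem}

Sun's conjecture is the case $h=1$ of the next statement, which is deduced as in \cite{BlSh}.

\begin{corollary}
If $h\neq 0$ and $q\geq 1$ are coprime and $r\in\bbn$, then $r/q$ is a sum of distinct fractions $\frac{1}{p-h}$ with $p$ prime.
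\end{corollary}
\begin{proof}
By Dirichlet's theorem the primes $p\equiv h\pmod q$ satisfy the hypothesis of Theorem~\ref{th-main}, even after finitely many are deleted. Apply the theorem $r$ times, each time deleting the primes already used.
\end{proof}

The purpose of this paper is to give a simpler proof of Theorem~\ref{th-main}. The proof in \cite{BlSh} rests on a variant of the main technical proposition of \cite{Bl}, a refinement of Croot's method \cite{Cr} which takes up most of \cite{Bl}. Its hypotheses are then checked using Selberg's sieve, a variance estimate of Halberstam, and the Siegel--Walfisz theorem. Further propositions of this type are due to Liu and Sawhney \cite{LS} and to Agrawal \cite{Ag}. We use none of these results, and instead prove the following criterion from scratch.

Write $\omega(n)$ for the number of distinct primes dividing $n$. For $0<\eta<1$, call an integer $n\geq 3$ \emph{$\eta$-typical} if
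\begin{enumerate}
\item $n$ has at least six distinct prime factors greater than $n^\eta$, and
\item $\omega(n)\geq \eta\log\log n$.
\end{enumerate}

\begin{theorem}\label{th-gen}
Let $A$ be a set of $\eta$-typical integers, no finite subset of which has reciprocal sum $1$. Then, for all large $x$,
\[\sum_{n\in A\cap[1,x]}\frac{1}{n}\ll_\eta \log\log\log x.\]
\end{theorem}

One application of the sieve shows that most shifted primes are $\eta$-typical when $\eta$ is small, and Theorem~\ref{th-main} follows.

Like \cite{Cr,Bl,LS}, we detect solutions by Fourier analysis. The hard step in those papers is an inverse problem: if most of the available denominators have a multiple near $t$, one must show that these multiples are essentially all the same integer. We make this step immediate by passing to a subset in which each $n=pm$ comes with companions $p_1m,\ldots,p_sm$, where $p_1,\ldots,p_s$ are fixed primes with a large product. Such a subset is found by the pigeonhole principle. Its reciprocal sum may be as small as a negative power of a logarithm, so it cannot represent $1$ on its own. It does, however, represent a whole range of fractions $a/\ell$ for many primes $\ell$. By averaging, some $\ell$ is shared by enough of these subsets for their contributions to add up to $1$.

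Several ingredients come from earlier work. Pruning the denominators, and sorting the minor arcs by divisibility, are ideas of Croot \cite{Cr} and Bloom \cite{Bl}. From Liu and Sawhney \cite{LS} we take the biased random subset, the treatment of the major arc, and the aim of representing every admissible fraction in an interval. The count that produces the companions is that of K\H{o}v\'ari, S\'os, and Tur\'an \cite{KST}. The way we use them is close to the `no wrap-around' lemma of Li \cite{Li}, who (building on work of Tang) uses an explicit complete bipartite graph to treat semiprime denominators. Agrawal \cite{Ag}, in her work on Golomb primes, also adds up fractions with a common denominator taken from different ranges. What is new here, as far as we know, is the use of companions inside an arbitrary dense set, together with the choice of the common denominator by averaging.

Section~\ref{sec-proof} contains the proofs of Theorems~\ref{th-main} and \ref{th-gen}, apart from two short lemmas about prime divisors, which are proved in Section~\ref{sec-nt}.

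\section{Proof of Theorem~\ref{th-main}}\label{sec-proof}

The letters $p$ and $\ell$ denote primes, $e(\alpha)=e^{2\pi i\alpha}$, and $\norm{\alpha}$ is the distance from $\alpha$ to the nearest integer. For a finite set $C\subset\bbn$ let $R(C)=\sum_{n\in C}\frac1n$, and let $[C]$ be the lowest common multiple of $C$. Note that $R(C)<1$ if $C\subset (N,2N]$ for an integer $N$.

We call $C$ \emph{flexible} if every integer multiple of $1/[C]$ in the interval $[\frac14R(C),\frac34R(C)]$ is equal to $R(S)$ for some $S\subseteq C$.

\begin{proposition}\label{prop-flex}
For each $0<\eta<1$ there is $b>0$ such that the following holds for all integers $N$ that are large in terms of $\eta$. Suppose that $A\subset (N,2N]$ is a set of at least $N/(\log N)^2$ integers, each with at least six distinct prime factors greater than $N^\eta$. Then $A$ has a flexible subset $C$ with $R(C)\geq(\log N)^{-b}$.
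\end{proposition}

\begin{proof}
Let $s=\lceil 1/\eta\rceil$ and $b=3s+4$.

\medskip
\emph{Step 1: finding companions.} Write each $n\in A$ as $p(n)m(n)$, where $p(n)$ is the sixth largest of the distinct primes dividing $n$. Then $N^\eta<p(n)\leq (2N)^{1/6}$. By the pigeonhole principle there is a power of two $P$, with $N^\eta/2<P<(2N)^{1/6}$, such that
\[A'=\{n\in A: P<p(n)\leq 2P\}\]
has at least $N/(\log N)^3$ elements. No element of $A'$ has a prime factor greater than $2N/P^5$.

Partition $A'$ into \emph{fibres} according to the value of $m(n)$. There are at most $2N/P$ fibres, and each has at most $P$ elements. Hence at least half of the $n\in A'$ lie in fibres of size at least $\rho=P/(4(\log N)^3)$. For each such $n$ there are at least $(\rho-s)^s\geq(\rho/2)^s$ sequences $n_1,\ldots,n_s$ of distinct other elements of its fibre. These give different sequences $p(n_1),\ldots,p(n_s)$, out of at most $P^s$ possibilities in all. So some sequence of distinct primes $p_1,\ldots,p_s\in(P,2P]$ arises for every $n$ in a set $B\subseteq A'$ with
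\[\abs{B}\geq \frac{\abs{A'}}{2}\brac{\frac{\rho}{2P}}^s\geq \frac{4N}{(\log N)^b}.\]
Thus if $n\in B$ then $p(n)\notin\{p_1,\ldots,p_s\}$, and the \emph{companions} $p_1m(n),\ldots,p_sm(n)$ all lie in the fibre of $n$. Put $Q=p_1\cdots p_s$. Since $N^\eta<p_i\leq N$, we have $N<Q\leq N^s$.

\medskip
\emph{Step 2: choosing $C$.} Let $B(D)=\{n\in B: n\mid D\}$, and choose a divisor $L$ of $[B]$ which maximises
\[\abs{B(L)}-P^4\log L.\]
The integer $[B]$ is a product of at most $2N/P^5$ prime powers, each at most $2N$. Comparing $L$ with $[B]$ therefore gives
\begin{equation}\label{eq-size}
\abs{B(L)}\geq \abs{B}-\frac{2N\log(2N)}{P}\geq \frac{2N}{(\log N)^b},
\end{equation}
while comparing $L$ with its own divisors gives
\begin{equation}\label{eq-expand}
\abs{B(L)\setminus B(D)}\geq P^4\log(L/D)\quad\textrm{for all }D\mid L.
\end{equation}
Let $C=\{n\in A: n\mid QL\}$. This set contains every element of $B(L)$ together with its companions. In particular $R(C)\geq(\log N)^{-b}$ by \eqref{eq-size}. We shall show that $C$ is flexible.

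\medskip
\emph{Step 3: the inverse problem.} Let $t=Qu+v$, where $u$ and $v$ are integers with $-Q/2<v\leq Q/2$. We claim that
\begin{equation}\label{eq-energy}
E(t):=\sum_{n\in C}\norm{t/n}^2\geq \frac{1}{16P^3}\,\#\{n\in B(L): n\nmid u\textrm{ or }\abs{v}>N/2\}.
\end{equation}
Take $n\in B(L)$, write $p=p(n)$ and $m=m(n)$, and suppose that
\[\norm{\frac{t}{\ell m}}<\frac{1}{4P}\quad\textrm{for each }\ell\in\{p,p_1,\ldots,p_s\}.\]
Each of these $\ell$ then has a multiple at distance less than $\ell/(4P)\leq 1/2$ from $t/m$. Only one integer $a$ can be this close to $t/m$, so $pQ\mid a$. Thus $am$ is a multiple of $Qn$, and
\[\abs{t-am}<m/2\leq N/2<Q/2.\]
Now $am$ and $Qu$ are multiples of $Q$ that differ by less than $Q$, so they are equal. It follows that $n\mid u$ and $\abs{v}<N/2$.

Consequently the fibre of each $n$ counted in \eqref{eq-energy} contains some $n'\in C$, either $n$ or one of its companions, with $\norm{t/n'}\geq 1/(4P)$. As a fibre has at most $P$ elements, \eqref{eq-energy} follows.

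\medskip
\emph{Step 4: counting solutions.} Let $\tau=\theta R(C)$ be an integer multiple of $1/[C]$, where $\frac14\leq\theta\leq\frac34$. Form $S\subseteq C$ by including each element independently with probability $\theta$. Then
\[F(t):=\mathbb{E}\,e\big(t(R(S)-\tau)\big)=\prod_{n\in C}f(t/n),\quad\textrm{where}\quad f(\alpha)=(1-\theta+\theta e(\alpha))e(-\theta\alpha).\]
The number $R(S)-\tau$ is an integer multiple of $1/(QL)$ lying in $(-1,1)$, so by orthogonality
\begin{equation}\label{eq-count}
QL\cdot\mathbb{P}(R(S)=\tau)=\sum_{0\leq u<L}\ \sum_{-Q/2<v\leq Q/2}F(Qu+v).
\end{equation}
Since $\abs{f(\alpha)}^2=1-4\theta(1-\theta)\sin^2(\pi\alpha)\leq 1-3\norm{\alpha}^2$, we have $\abs{F(t)}\leq \exp(-E(t))$. We split the terms of \eqref{eq-count} into three groups.

First let $u=0$ and $\abs{v}\leq N^{3/5}$. Taylor expansion gives
\[f(\alpha)=1-2\pi^2\theta(1-\theta)\alpha^2+O(\abs{\alpha}^3),\]
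so each of the at most $N$ factors of $F(v)$ has argument $O(N^{-6/5})$. Hence $F(v)$ has positive real part. As $F(0)=1$, the sum of these terms has real part at least $1$.

Next let $u=0$ and $\abs{v}>N^{3/5}$. If $\abs{v}\leq N/2$ then $\norm{v/n}=\abs{v}/n$ for all $n\in C$, so $E(v)\geq \frac14\abs{C}N^{-4/5}$. If $\abs{v}>N/2$ then $E(v)\geq \abs{B(L)}/(16P^3)$ by \eqref{eq-energy}. In both cases $E(v)\geq N^{1/6}$, by \eqref{eq-size} and the bound $P^3<\sqrt{2N}$. These terms contribute at most $Q\exp(-N^{1/6})=o(1)$ in absolute value.

Finally let $0<u<L$, and put $k=L/\gcd(u,L)\geq 2$. By \eqref{eq-expand} with $D=\gcd(u,L)$, at least $P^4\log k$ elements of $B(L)$ do not divide $u$. Hence $\abs{F(Qu+v)}\leq k^{-P/16}$ by \eqref{eq-energy}. Each $k$ arises from at most $k$ values of $u$, so these terms contribute at most
\[Q\sum_{k\geq 2}k^{1-P/16}\ll N^s2^{-P/16}=o(1)\]
in absolute value. Therefore \eqref{eq-count} is positive, and $R(S)=\tau$ for some $S\subseteq C$.
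\end{proof}

To combine flexible sets we need them to share a denominator. For a finite non-empty $C\subset\bbn$ let
\[\mathcal{P}(C)=\{\ell : \ell\mid[C]\textrm{ and }\ell R(C)\geq 12\}.\]
The first of our two lemmas says that this set of primes is large. The second is the only place where we need any information about shifted primes.

\begin{lemma}\label{lem-lcm}
Let $\eta,b>0$ and let $N$ be large in terms of $\eta$ and $b$. If $C\subset\bbn$ is finite, $R(C)\geq(\log N)^{-b}$, and $\omega(n)\geq\eta\log\log N$ for all $n\in C$, then
\[\sum_{\ell\in\mathcal{P}(C)}\frac{1}{\ell}\gg_{\eta,b}\log\log N.\]
\end{lemma}

\begin{lemma}\label{lem-typical}
Let $h\neq 0$ and $q\geq 1$ be integers and let $\delta>0$. There is $0<\eta<1$ such that, for all large $x$, the integer $(p-h)/q$ is $\eta$-typical for all but at most $\delta x/\log x$ of the primes $p\leq x$ with $p\equiv h\pmod q$.
\end{lemma}

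Granting these for now, we can prove both theorems.

\begin{proof}[Proof of Theorem~\ref{th-gen}]
For each power of two $N$ that is large in terms of $\eta$, use Proposition~\ref{prop-flex} to remove flexible sets from $A\cap(N,2N]$, one at a time, until fewer than $N/(\log N)^2$ elements remain. Let $\mathcal{C}$ be the family of all the sets removed, which are pairwise disjoint. Since $\sum_j(\log j)/j^2$ converges, the set $A_0$ of elements of $A$ that are never removed satisfies
\begin{equation}\label{eq-left}
\sum_{n\in A_0}\frac{\log\log n}{n}\ll_\eta 1.
\end{equation}

We claim that, for every prime $\ell$,
\begin{equation}\label{eq-share}
\sum_{\substack{C\in\mathcal{C}\\ \ell\in\mathcal{P}(C)}}R(C)\leq 2.
\end{equation}
Suppose not. As each $R(C)<1$, we can choose distinct sets $C_1,\ldots,C_k$ from this sum with $2\leq\sum_i R(C_i)\leq 3$. Put $r_i=\ell R(C_i)\geq 12$. The least integer in $[r_i/4,3r_i/4]$ is at most $r_i/3$, and the greatest is at least $2r_i/3$. Moreover
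\[\sum_i \frac{r_i}{3}\leq \ell\leq\sum_i\frac{2r_i}{3}.\]
Starting from the least values and increasing them one unit at a time, we find integers $a_i\in[r_i/4,3r_i/4]$ with $\sum_i a_i=\ell$. Since $C_i$ is flexible and $\ell\mid[C_i]$, there is $S_i\subseteq C_i$ with $R(S_i)=a_i/\ell$. The union of the $S_i$ has reciprocal sum $1$, contrary to our assumption. This proves \eqref{eq-share}.

Now let $x\geq 16$, divide \eqref{eq-share} by $\ell$, and sum over $\ell\leq 2x$. By Mertens' estimate,
\[\sum_{\substack{C\in\mathcal{C}\\ C\subset[1,2x]}}R(C)\sum_{\ell\in\mathcal{P}(C)}\frac{1}{\ell}\leq 2\sum_{\ell\leq 2x}\frac{1}{\ell}\ll\log\log x.\]
Every $C\in\mathcal{C}$ that meets $[1,x]$ appears on the left, and by Lemma~\ref{lem-lcm} its inner sum is $\gg_\eta\log\log n$ for each $n\in C$. Together with \eqref{eq-left}, this gives
\[\sum_{n\in A\cap[1,x]}\frac{\log\log n}{n}\ll_\eta\log\log x.\]
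In particular, for each $T\geq 1$ the $n\in A$ with $T<\log\log n\leq 2T$ have reciprocal sum $O_\eta(1)$. The theorem follows on summing over $T=1,2,4,\ldots$ up to $\log\log x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Let $3\delta$ be the upper limit in the hypothesis, and take $\eta$ from Lemma~\ref{lem-typical}. By partial summation, the exceptional primes up to $x$ in that lemma have reciprocal sum at most $\delta\log\log x+O(1)$. Let $A^*$ be the set of $\eta$-typical integers of the form $(p-h)/q$ with $p\in A$. Since $(p-h)/q\leq 2p$ whenever $p\geq\abs{h}$, there are arbitrarily large $x$ for which
\[R(A^*\cap[1,2x])\geq \frac{\delta}{2}\log\log x.\]
By Theorem~\ref{th-gen}, some finite subset of $A^*$ has reciprocal sum $1$. That is, $\sum_{p\in S}\frac{q}{p-h}=1$ for some finite $S\subset A$.
\end{proof}

\section{Number theoretic lemmas}\label{sec-nt}

Both lemmas are proved by standard methods. We use Mertens' estimates in the form
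\[\sum_{\ell\leq y}\frac1\ell=\log\log y+O(1)\quad\textrm{and}\quad\prod_{\ell\leq y}\brac{1-\frac1\ell}\asymp\frac{1}{\log y}\qquad(y\geq 2).\]

\subsection{Prime divisors of the lowest common multiple}
A sparse set of primes generates very few integers with many prime factors. Croot \cite[Lemma 3]{Cr} and Bloom \cite{Bl} use this fact in their treatment of the inverse problem, and Lemma~\ref{lem-lcm} is a version of it. We do not need a good constant, so Rankin's trick is enough.

\begin{proof}[Proof of Lemma~\ref{lem-lcm}]
Let $z=\exp((b+1)/\eta)$, so that $z^{\omega(n)}\geq(\log N)^{b+1}$ for all $n\in C$. Then
\[\log N\leq\sum_{n\in C}\frac{z^{\omega(n)}}{n}\leq\prod_{\ell\mid[C]}\brac{1+\frac{z}{\ell-1}}\leq\exp\Bigg(2z\sum_{\ell\mid[C]}\frac1\ell\Bigg).\]
Hence $\sum_{\ell\mid[C]}\frac1\ell\geq\frac{1}{2z}\log\log N$. The primes in this sum that do not lie in $\mathcal{P}(C)$ are less than $12(\log N)^b$, so they contribute only $O_b(\log\log\log N)$.
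\end{proof}

\subsection{Prime divisors of shifted primes}
Both conditions in the definition of a typical integer follow from one observation: when $\lambda$ is small, $p-h$ usually has a prime factor between $y^\lambda$ and $y$. To see this we use the following special case of \cite[Theorem 2.2]{HR}.

\begin{theorem}[Brun's sieve]\label{th-brun}
Let $x\geq 4$, and suppose that for each prime $\ell\leq\sqrt{x}$ we are given $\nu(\ell)\leq\min(2,\ell-1)$ residue classes modulo $\ell$. The number of integers in $[1,x]$ that lie in none of these classes is
\[\ll x\prod_{\ell\leq\sqrt{x}}\brac{1-\frac{\nu(\ell)}{\ell}},\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem-typical}]
Fix $0<\lambda<1/2$, let $x$ be large in terms of $\lambda$, $h$, and $q$, and consider the disjoint intervals
\[I_j=\big(x^{\lambda^{j+1}},x^{\lambda^j}\big]\quad\textrm{for}\quad 1\leq j\leq J=\lfloor\lambda\log\log x\rfloor.\]
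Since $\lambda\log(1/\lambda)<1/2$, we have $\lambda^J\geq(\log x)^{-1/2}$. The primes in these intervals therefore exceed $\max(2,\abs{h},q)$, and they are at most $\sqrt{x}$.

Say that a prime $p\in(\sqrt{x},x]$ \emph{misses} $I_j$ if $p-h$ has no prime factor in $I_j$. Such a $p$ avoids the class $0$ modulo every $\ell\leq\sqrt{x}$, and also the different class $h$ modulo every $\ell\in I_j$. By Theorem~\ref{th-brun} and the inequality $1-2/\ell\leq(1-1/\ell)^2$, the number of primes that miss $I_j$ is
\[\ll x\prod_{\ell\leq\sqrt{x}}\brac{1-\frac1\ell}\prod_{\ell\in I_j}\brac{1-\frac1\ell}\ll\frac{\lambda x}{\log x},\]
with absolute implied constants. So $O(\lambda x/\log x)$ primes miss one of $I_1,\ldots,I_6$. Summing over $j$ shows also that $O(\lambda x/\log x)$ primes miss at least half of the $J$ intervals. If $\lambda$ is small enough in terms of $\delta$, then these two kinds of primes, together with the primes up to $\sqrt{x}$, number at most $\delta x/\log x$.

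Let $p\leq x$ be any other prime with $p\equiv h\pmod q$, and let $n=(p-h)/q$, so that $3\leq n\leq 2x$. A prime in some $I_j$ that divides $p-h$ exceeds $q$, and hence divides $n$. Thus $n$ has six distinct prime factors greater than $x^{\lambda^7}\geq n^{\lambda^8}$, and $\omega(n)\geq J/2\geq\lambda^8\log\log n$. The lemma follows with $\eta=\lambda^8$.
\end{proof}

\end{document}
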